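\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,algorithm,algpseudocode,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Oh}{\widehat O}
\newcommand{\collide}{\textsc{Collide}}
\newcommand{\steer}{\textsc{Steer}}

\title{Spectral Clustering Faster than the Birthday Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A clustering oracle preprocesses a graph made of $k$ expanders with sparse boundaries, and then reports the cluster of a query vertex after reading a small part of the graph. Known oracles count collisions between random walks. With space $S$ they take about $n/S$ time per query, as the birthday paradox predicts. Kapralov, Kochetkova and Wrzos-Kaminska reached this bound for every $k$, and in particular obtained query time $\approx(n/k)^{1/2}$ in space $\approx\sqrt{nk}$.

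We show that the birthday bound can be beaten by a polynomial factor. For every $S\ge\max\{k,n^{1/3}\}$ we give an oracle for $(k,\varphi,\epsilon)$-clusterable graphs with space $\approx S$, query time $\approx(n/S)^{7/8}$ and preprocessing time $\approx n^{3/4}S^{1/4}$. The outer conductance $\epsilon$ may be a small constant. In space $\approx\sqrt{nk}$ the query time is $\approx(n/k)^{7/16}$. For constant $k$, space and query time can both be $\approx n^{7/15}$.

The main tool is a data structure that samples a random walk from any given vertex, with nearly the correct distribution, so that the walk ends in a short list of vertices fixed in advance. It applies function inversion to a procedure that finds collisions between walks. We also show that the exponent $7/8$ cannot be lowered below $1/2$.
\end{abstract}

\section{Introduction}

A graph on $n$ vertices is $(k,\varphi,\epsilon)$-clusterable if its vertices split into $k$ sets of comparable size, each inducing a $\varphi$-expander and having outer conductance at most $\epsilon$. A \emph{clustering oracle} stores a small data structure and uses it, together with a few probes to the graph, to name the cluster of any given vertex. It may err on a small fraction of the vertices. Its two main costs are the size $S$ of the data structure and the query time $T$. The regime of interest is the one in which $\varphi$ and $\epsilon\ll\varphi^2$ are constants. In informal statements we take this view, and $\approx$ hides logarithmic factors and factors $n^{o_\epsilon(1)}$, whose exponent tends to $0$ with $\epsilon$.

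The standard design goes back to expansion testing~\cite{GR11}. One stores the endpoints of $S$ random walks from representative vertices, runs $T$ walks from the query vertex, and looks for common endpoints. These appear once $ST\gtrsim n$. A sequence of works made this idea succeed for constant $\epsilon$ and general $k$. It led to the oracle of Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW26}, which achieves $ST\approx n$ with no loss in $k$. Shen, Zhu, Peng and Huang~\cite{SZPH26} extended the same curve to very small space, and gave evidence that it is optimal for algorithms based on collision estimates. This leaves a basic question.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering
Must the product of the space and the query time of a clustering oracle be at least $\approx n$?}}
\end{center}

\paragraph{Our contribution.} The answer is no.

\begin{thm}[Clustering oracle; informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thm:informal}
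For every $S$ with $\max\{k,n^{1/3}\}\le S\le n$ there is a clustering oracle with the same misclassification rate as that of~\cite{KKW26}, up to a constant factor, and with
\begin{itemize}[nosep]
\item space $\approx S$ and preprocessing time $\approx n^{3/4}S^{1/4}$,
\item query time $\approx(n/S)^{7/8}$.
\end{itemize}
\end{thm}

The product of space and query time is thus $\approx n/(n/S)^{1/8}$. Two choices of $S$ show the gain.

\begin{center}
\begin{tabular}{l|ccc}
 & space & query time & preprocessing time\\ \hline
\cite{KKW26} & $k(n/k)^{1/2}$ & $(n/k)^{1/2}$ & $k(n/k)^{1/2}$\\
Theorem~\ref{thm:informal} & $k(n/k)^{1/2}$ & $(n/k)^{7/16}$ & $k(n/k)^{7/8}$\\
Theorem~\ref{thm:informal} & $k(n/k)^{7/15}$ & $(n/k)^{7/15}$ & $k(n/k)^{13/15}$
\end{tabular}
\end{center}

In the last row both the space per cluster and the query time are polynomially smaller than the square root of the cluster size. The method is not specific to clustering. It also reports paths of length $O(\log n)$ between any two vertices of an expander, in space $\Ot(S)$ and time $\Ot((n/S)^{7/8})$ (Corollary~\ref{cor:paths}).

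We complement the algorithm with unconditional lower bounds.

\begin{thm}[Lower bounds; informal version of Theorem~\ref{thm:lower}]
Let $k\ge2$ be constant. Every clustering oracle has $ST^2=\widetilde\Omega(n)$. If $T\ll\sqrt n$, its preprocessing makes $\Omega(n/T)$ probes.
\end{thm}

So the birthday bound does limit how much of the graph an oracle must \emph{read}, but not how much it must \emph{store}. In query time $T\ll\sqrt n$ it must read $\Omega(n/T)$ entries, and it needs to keep only $\approx n/T^{8/7}$ words. We do not determine the best exponent $\theta$ in $T\approx(n/S)^\theta$. Our results place it between $1/2$ and $7/8$.

\paragraph{Prior work.} Czumaj, Peng and Sohler~\cite{CPS15} introduced sublinear algorithms for clusterable graphs, and Peng~\cite{Pen20} gave a robust oracle. Both require $\epsilon$ to vanish with $n$. Chiplunkar et al.~\cite{CKKMP18} handled constant $\epsilon$ in the testing problem. Gluch et al.~\cite{GKLMS21} gave an oracle for constant $\epsilon$ with $ST\approx\operatorname{poly}(k)\,n$. The factor $\operatorname{poly}(k)$ was removed in~\cite{KKW26}, with a full proof at $S\approx\sqrt{nk}$ and a sketch for the rest of the curve. Recently Kapralov and Kochetkova~\cite{KK26} allowed arbitrary noise outside the clusters, in time about the square root of the cluster size and without preprocessing.

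\paragraph{Comparison to \cite{KKW26} and \cite{SZPH26}.} We use the oracle of~\cite{KKW26} as a black box, only during preprocessing, to label $\approx k$ vertices. Any other oracle could take its place. We also use their idea of combining several walk lengths through a polynomial with small coefficients. Our polynomial is written in the Bernstein basis, as is the filter of~\cite{KK26}. The bound $ST=\Omega(n)$ of~\cite{SZPH26} concerns space-bounded algorithms that distinguish one cluster from two and see only fresh endpoints of random walks. It does not apply here, because our algorithm regenerates walks from stored seeds.

\paragraph{Time--memory tradeoffs.} Two classical tools from cryptanalysis enter the construction. One is function inversion, due to Hellman~\cite{Hel80} and made rigorous by Fiat and Naor~\cite{FN99}; see~\cite{GGHPV20} for an earlier use in data structures. The other is the collision search of van Oorschot and Wiener~\cite{vOW99}. Biryukov, Shamir and Wagner~\cite{BSW00} observed that inversion becomes cheaper if one can directly sample inputs whose outputs lie in a small recognizable set. Nested collision searches appear in~\cite{NS16}. The new step here is to obtain such a sampler from collision search and the reversibility of the walk, and to show that inverting it preserves the distribution of the walk.

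\section{Technical overview}\label{sec:overview}

\paragraph{Graph access model.} The graph $G$ is $d$-regular on $V=[n]$, with $d\le n^{O(1)}$. A \emph{probe} returns the $i$-th neighbor of a vertex in unit time. Space is counted in words of $O(\log n)$ bits and does not include the graph.

\begin{defn}[Clusterable graph]
Let $0<\varphi\le1$. A partition $C_1,\dots,C_k$ of $V$ is a \emph{$(k,\varphi,\epsilon)$-clustering} if, for every $i$,
\[
|E(C_i,V\setminus C_i)|\le\epsilon d|C_i|,\qquad
|E(U,C_i\setminus U)|\ge\varphi d|U|\quad\text{for all }U\subseteq C_i\text{ with }|U|\le|C_i|/2,
\]
and $|C_i|\le\beta|C_j|$ for all $i,j$. Here $\beta$ is a fixed constant.
\end{defn}

\begin{defn}[Clustering oracle]
The \emph{misclassification rate} of a labeling $V\to[k]$ is the fraction of vertices that it labels incorrectly, minimized over permutations of the labels. A \emph{clustering oracle} consists of a randomized preprocessing algorithm, which outputs a data structure, and a deterministic query algorithm, which uses the data structure and probes to $G$ to evaluate a labeling.
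\end{defn}

The rest of this section is informal.

\subsection{Why long walks do not help}

For $\epsilon=0$ there is a known way to beat $ST=n$, developed for discrete logarithms with preprocessing~\cite{Mih10,BL13,CK18}. Let a hash of the current vertex choose the next moves of the walk. Two walks that meet then stay together, so one stored endpoint represents a whole walk. This suggests $ST^2\approx n$. But the walks have polynomial length, and for constant $\epsilon$ they change cluster many times. Only walks of length $O(\log n)$ retain enough information about their starting cluster. The same contrast between long and short walks is studied for hash collisions in~\cite{ACDW20}.

We therefore need a \emph{short} walk from the query vertex to a vertex whose label is known. Long hash-driven sequences will be used only to search for such walks.

\subsection{Portals and function inversion}

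Let $Q$ be the transition matrix of a lazy walk of logarithmic length. Fix a random list $A$ of $\approx k$ \emph{anchors}, whose labels we store. Fix also a pseudorandom set $P$ of $SK$ \emph{portals}, where $K>1$ is a parameter. A query reaches a portal after $n/(SK)$ independent $Q$-steps. This is $K$ times faster than the birthday bound, but there are too many portals to store a label for each.

Suppose that we had a function $f$ which maps a seed to a nearly uniform portal, together with a short walk from that portal to an anchor. Then the query could finish by inverting $f$ at the portal it has found. The range has size $SK$, so Hellman's method does this in space $S$ with about $K^2$ evaluations. The obvious choice of $f$ runs walks from anchors until one ends in $P$. It costs $n/(SK)$ per evaluation and gains nothing.

\subsection{Sampling connected portals by collision search}

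The walk is reversible. A $Q$-step from a portal and a $Q$-step from an anchor that have the same endpoint therefore connect the two. We search for such collisions, whose cost does not depend on how rare portals are.

Define a map $F:V\to V$ as follows. A hash of $y$ chooses a portal or an anchor, and a $Q$-step from it; $F(y)$ is the endpoint. An orbit of $F$ is called a \emph{trail}. Consecutive points of a trail are unrelated in $G$, so no noise accumulates along it. When two trails merge, with constant probability one arrives from a portal and the other from an anchor.

We store the last points of $S$ trails of length $t=\sqrt{n/S}$. In time $t$ we can then find where a new trail, called a \emph{scout}, merges into a stored one. We need $SK$ different collisions. Long scouts would merge with each other first and report the same collisions repeatedly. So we use $N=SK^2$ scouts of length $r=t/K$. Then $Nr^2=n$, which keeps the scouts mostly disjoint, and the number of collisions is $Nr\cdot St/n=SK$.

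One scout in $K$ succeeds. Inversion thus costs $K^3$ scout evaluations, and the query time is
\[
\frac{n}{SK}+K^3\sqrt{\frac nS}.
\]
For $K=(n/S)^{1/8}$ both terms equal $(n/S)^{7/8}$.

\subsection{From short walks to clusters}

The query finds a route $x\to\text{portal}\to\text{collision}\leftarrow\text{anchor}$. We show that, over the randomness of the data structure, the anchor is distributed almost exactly as $Q^3(x,\cdot)$. Independent copies therefore estimate the distribution of the label at the end of a random walk from $x$. For constant $\epsilon$ this distribution need not favor the cluster of $x$ noticeably. A signed combination of several walk lengths does, and its coefficients are only $(n/k)^{O(\epsilon/\varphi^2)}$.

\section{Preliminaries and Notation}

We write $\Ot$ to hide powers of $\log n$, and $O^*$ to hide powers of $\log n$ and $1/\epsilon$. Let $\mathcal L$ be the normalized Laplacian of $G$ and let $M=I-\mathcal L/2$ be the lazy random walk matrix. For a matrix $Q$ and a set $U$ put $Q(x,U)=\sum_{y\in U}Q(x,y)$.

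\begin{lemma}[{\cite[Lemma 3]{GKLMS21}}]\label{lem:gap}
If $G$ is $(k,\varphi,\epsilon)$-clusterable, the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\mathcal L$ satisfy $\lambda_k\le2\epsilon$ and $\lambda_{k+1}\ge\varphi^2/2$. Hence the spectrum of $M$ lies in $[0,1-\varphi^2/4]\cup[1-\epsilon,1]$.
\end{lemma}

\begin{thm}[{\cite[Theorem 4.1 and Remark 4.2]{KKW26}}]\label{thm:kkw}
Suppose that $(\epsilon/\varphi^2)\log(1/\epsilon)\le c$ and $\log(1/\epsilon)\log(\varphi^2/\epsilon)\le c\log n$, for a small absolute constant $c$. Put
\[
\Xi=n^{O((\epsilon/\varphi^2)\log(1/\epsilon))}(1/\epsilon)^{O(\log(\varphi^2/\epsilon))}.
\]
There is a clustering oracle with preprocessing time $O^*(\sqrt{nk}\,\Xi)$ and query time $O^*(\sqrt{n/k}\,\Xi)$. With probability at least $9/10$ its misclassification rate is $O((\epsilon/\varphi^2)^{1/3}\log^2(\varphi^2/\epsilon))$.
\end{thm}

The next three lemmas are proved in Appendix~\ref{app:aux}. The first is a version of the norm bound in~\cite[Appendix B]{KKW26}.

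\begin{lemma}\label{lem:flat}
Let $G$ be $(k,\varphi,\epsilon)$-clusterable, let $k\le\kappa\le n$, and put $t_0=2\lceil4\varphi^{-2}\ln(n/\kappa)\rceil$. Every entry of $M^{t_0}$ is at most $(\beta+1)\kappa/n$.
\end{lemma}

\begin{lemma}\label{lem:poly}
Let $0<\epsilon\le\varphi^2/4$ and $t_0\ge0$. Put $\Delta=\lfloor1/(4\epsilon)\rfloor$ and $D=\lceil3t_0/\Delta+2\ln(\varphi^2/\epsilon)\rceil$. There is an explicit polynomial $p(x)=\sum_{j=D}^{2D}c_jx^{\Delta j}$ such that $\sum_j|c_j|\le9^D$, $0\le p\le1$ on $[0,1]$, and $(1-p)^2\le\epsilon/\varphi^2$ on $[1-\epsilon,1]$.
\end{lemma}

A \emph{tape} is a sequence of independent uniform integers from prescribed ranges of size $n^{O(1)}$. For example, a tape of length $j$ determines a lazy walk of length $j$ from any vertex. All our hash functions are stored explicitly, using the bucketing idea of~\cite{DM90}.

\begin{lemma}\label{lem:hash}
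Let $c$ be any constant and let $R,\lambda\le n^{O(1)}$. There is a random function from a set of size $n^{O(1)}$ to tapes of length $\lambda$ that can be generated and stored in $\Ot(R\lambda)$ time and space, and evaluated in time $\Ot(\lambda)$. No procedure making at most $R$ adaptive evaluations distinguishes it from a uniformly random function with advantage more than $n^{-c}$.
\end{lemma}

\section{Main Result}

Our main theorem turns any approximately correct labeling, however slow to evaluate, into a small and fast oracle.

\begin{thm}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $G$ be $(k,\varphi,\epsilon)$-clusterable with $0<\epsilon\le\varphi^2/4$. Let $k\le\kappa\le S\le n$ and $S\ge n^{1/3}$, and put $\Lambda=(n/\kappa)^{C\epsilon/\varphi^2}$ for a large absolute constant $C$. Suppose that the preprocessing algorithm can evaluate a fixed labeling $\ell:V\to[k]$ with misclassification rate $\eta$. Then there is a clustering oracle with
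\begin{itemize}[nosep]
\item preprocessing time $O^*(n^{3/4}S^{1/4}\Lambda)$, plus $O^*(\kappa\Lambda)$ evaluations of $\ell$,
\item space $O^*(S\Lambda)$,
\item query time $O^*((n/S)^{7/8}\Lambda)$, with no access to $\ell$.
\end{itemize}
With probability at least $1-1/n$ its misclassification rate is $O(\eta+\epsilon/\varphi^2)$.
\end{thm}

\begin{cor}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:kkw}, for every $\max\{k,n^{1/3}\}\le S\le n$ there is a clustering oracle with preprocessing time $O^*(n^{3/4}S^{1/4}\Xi)$,
\[
\text{space } O^*\bigl(S\,(n/k)^{O(\epsilon/\varphi^2)}\bigr)
\quad\text{and query time } O^*\bigl((n/S)^{7/8}(n/k)^{O(\epsilon/\varphi^2)}\bigr).
\]
With probability at least $9/10-1/n$ its misclassification rate is $O((\epsilon/\varphi^2)^{1/3}\log^2(\varphi^2/\epsilon))$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\kappa=k$, taking $\ell$ from Theorem~\ref{thm:kkw}. Building that oracle and evaluating it $O^*(k\Lambda)$ times costs $O^*(\sqrt{nk}\,\Xi)$, after adjusting the constants in $\Xi$. We have $\sqrt{nk}\le n^{3/4}S^{1/4}$. That oracle is then discarded.
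\end{proof}

\begin{remark}
With $\kappa=S$ the overhead in Theorem~\ref{thm:main} is only $(n/S)^{O(\epsilon/\varphi^2)}$, at the price of more evaluations of $\ell$. So one constant bound on $\epsilon/\varphi^2$ gives a polynomial gain over $ST=n$ for all $S$ in the stated range that are polynomially smaller than $n$.
\end{remark}

Theorem~\ref{thm:main} rests on the following statement about Markov chains. In it and in its proof, $\Oh$ hides powers of $\tau$, $\log n$ and $1/\gamma$.

\begin{thm}[Steering a random walk]\label{thm:steer}
Let $Q$ be a symmetric stochastic matrix on $V=[n]$ whose entries are at most $\kappa/n$. Suppose that a $Q$-step from any vertex can be computed in time $\tau$ from a tape of length at most $\tau$. Let $\max\{\kappa,n^{1/3}\}\le S\le n$ and $0<\gamma<1$. In time $\Oh(n^{3/4}S^{1/4})$ one can build a random data structure of size $\Oh(S)$, containing a list of $\Oh(\kappa)$ anchors, with the following properties.
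\begin{enumerate}[label=(\textbf{\arabic*}),nosep]
\item A deterministic procedure $\steer(x)$ runs in time $\Oh((n/S)^{7/8})$. It returns either $\bot$, or an anchor together with three $Q$-steps that connect it to $x$. A step may be traversed backwards.
\item For each fixed $x$, the distribution of the returned anchor, with $\bot$ as an extra outcome, is within total variation distance $\gamma$ of $Q^3(x,\cdot)$.
\end{enumerate}
\end{thm}

Section~\ref{sec:portals} fixes the parameters. Sections~\ref{sec:collide} and~\ref{sec:analysis} construct and analyze the collision sampler, and Section~\ref{sec:invert} inverts it. Sections~\ref{sec:steer} and~\ref{sec:wrap} prove Theorems~\ref{thm:steer} and~\ref{thm:main}.

\subsection{Portals and anchors}\label{sec:portals}

We first simplify the setting of Theorem~\ref{thm:steer}. It suffices to achieve distance $O(\gamma)$ when $\gamma$ is a power of two below a small absolute constant. We may assume that $n$ is a power of two: add between $n$ and $3n$ new states, on which the chain moves uniformly among the new states, and replace $\kappa$ by $\lceil4\kappa\rceil$. Put $u=\lceil30\log_2n\rceil$. If $\gamma<n^{-1/20}$, $\tau>n$ or $u\kappa>n$, we can afford to make every vertex an anchor and simply run three steps from stored tapes. So assume otherwise; in particular $n$ is large. Finally, increase $S$ by a factor $O(\log n)$ so that $\max\{u\kappa,n^{1/3}\}\le S\le n$ and $(n/S)^{1/8}$ is a power of two.

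\begin{defn}[Parameter settings]
Put
\[
K=(n/S)^{1/8},\quad m=SK,\quad t=K^4,\quad r=K^3,\quad s=\gamma S,\quad N=sK^2,\quad q=\lceil\gamma K^7\rceil .
\]
\end{defn}

These are positive integers, and they satisfy
\begin{equation}\label{eq:params}
\frac{st^2}{n}=\frac{Nr^2}{n}=\gamma,\qquad \frac{Nsrt}{n}=\gamma^2m,\qquad \frac nm=K^7,\qquad t\le S,\qquad K\le n^{1/12}.
\end{equation}

Split $V$ into $m$ intervals of length $K^7$. The set $P$ of \emph{portals} contains one uniform element of each interval, and these choices are $u$-wise independent. A random polynomial of degree less than $u$ over $\mathbb F_n$ describes $P$. It lets us compute the $j$-th portal, and test membership in $P$, in time $\Ot(1)$. Independently, let the \emph{anchors} $A=(z_1,\dots,z_{u\kappa})$ be independent uniform vertices. We refer to an anchor by its index $\alpha$.

\begin{defn}
The pair $(P,A)$ is \emph{well-spread} if, for every $y\in V$,
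\[
\frac1m\sum_{v\in P}Q(v,y)\le\frac4n\qquad\text{and}\qquad\frac1{|A|}\sum_\alpha Q(z_\alpha,y)\le\frac4n .
\]
\end{defn}

\begin{lemma}\label{lem:spread}
The pair $(P,A)$ is well-spread with probability at least $1-n^{-20}$.
\end{lemma}

\begin{proof}
Fix $y$ and let $X$ be one of the two sums. Its terms are $u$-wise independent and lie in $[0,\kappa/n]$. Since $Q$ is doubly stochastic, $\E X$ equals $m/n$ or $|A|/n$, and both are at least $u\kappa/n$. Expand $X^u$ and choose the indices one at a time. A new index contributes at most $\E X$, and a repeated index at most $u\kappa/n$. Hence $\E X^u\le(2\E X)^u$, and $\Pr[X>4\E X]\le2^{-u}\le n^{-30}$. Take a union bound.
\end{proof}

\subsection{Trails and the collision sampler}\label{sec:collide}

A \emph{ticket} $\omega$ consists of an origin and a tape for one $Q$-step from that origin. Its \emph{endpoint} $e(\omega)$ is the result of the step. The origin of a random ticket is a uniform portal with probability $1/2$, and a uniform anchor otherwise. If $(P,A)$ is well-spread, then
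\begin{equation}\label{eq:ticket}
\Pr[e(\omega)=y]\le4/n\qquad\text{for every }y\in V.
\end{equation}

Let $h$ assign a random ticket to every vertex and to each of $s+N$ \emph{start symbols}, which are not vertices. We take $h$ from Lemma~\ref{lem:hash} with $R=4t$. The \emph{trail} from $y_0$ is defined by
\[
\omega_i=h(y_{i-1}),\qquad y_i=e(\omega_i)\qquad(i\ge1).
\]
Its $i$-th \emph{step} uses the ticket $\omega_i$ and lands at its $i$-th \emph{point} $y_i$. A start symbol is not a point. We often identify a trail with its set of points.

Each start symbol begins one trail. There are $s$ \emph{stored trails} $U_1,\dots,U_s$ of length $t$, and $N$ \emph{scouts} $W_1,\dots,W_N$ of length $r$. Let $\overline W_b$ be the extension of $W_b$ to length $r+t$. Preprocessing stores only the pairs (last point of $U_a$, $a$), in sorted order. This takes time $\Oh(st)$ and, together with $h$, space $\Oh(S)$.

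\begin{algorithm}[H]
\caption{$\collide(b)$, for $b\in[N]$}\label{alg:collide}
\begin{algorithmic}[1]
\State Compute $\overline W_b$ and look up its points in the table.
\State Unless exactly one $a\in[s]$ has the last point of $U_a$ on $\overline W_b$, \Return $\bot$.
\State Recompute $U_a$. If $W_b$ does not meet $U_a$, \Return $\bot$.
\State Let $i$ be the first step of $W_b$ that lands in $U_a$.
\State Let $j$ be the first step of $U_a$ that lands at the same point.
\State If step $i$ of $W_b$ starts from a portal $v$ and step $j$ of $U_a$ from an anchor $\alpha$, \Return $(v,\alpha)$.
\State \Return $\bot$.
\end{algorithmic}
\end{algorithm}

Here a step ``starts from'' the origin of its ticket. The algorithm runs in time $\Oh(t)$, and the two tickets it finds connect $v$ to $z_\alpha$. Trails that meet stay together. So if $W_b$ meets any stored trail, the last point of that trail lies on $\overline W_b$. Consequently,
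\begin{equation}\label{eq:one}
\text{if $\collide(b)\ne\bot$, then $W_b$ meets exactly one stored trail.}
\end{equation}

\subsection{Analysis of \collide{} (Algorithm~\ref{alg:collide})}\label{sec:analysis}

Let $X_{v,\alpha}$ be the number of $b$ with $\collide(b)=(v,\alpha)$, and let $X_v=\sum_\alpha X_{v,\alpha}$. Put
\[
\mu(v,\alpha)=\frac{\gamma^2n}{4|A|}\,Q^2(v,z_\alpha).
\]

\begin{lemma}\label{lem:collide}
Fix a well-spread pair $(P,A)$. For every portal $v$ and anchor $\alpha$ the following hold over the choice of $h$, up to an additive error $n^{-20}$:
\begin{enumerate}[label=(\textbf{\arabic*}),nosep]
\item $\E X_{v,\alpha}\le\mu(v,\alpha)$;
\item $\Pr[X_v=X_{v,\alpha}=1]\ge(1-27\gamma)\mu(v,\alpha)$;
\item $\E X_v^2\le2\gamma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound each quantity by a signed sum of polynomially many probabilities, each of which depends on at most $4t$ adaptive evaluations of $h$. By Lemma~\ref{lem:hash} with a large enough $c$, we may compute these probabilities for a uniformly random $h$.

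\paragraph{Exposing trails.} Expose the trails involved one after another. Give each step its own independent random \emph{spare} ticket. If $h$ has not yet been evaluated at the current position, the step uses its spare ticket and is called \emph{fresh}. Otherwise it repeats an earlier step. We use two facts.
\begin{enumerate}[label=(F\arabic*),nosep]
\item A step that lands at a point not seen before is fresh.
\item The first step of a trail that lands on a previously exposed trail is fresh.
\end{enumerate}
The first is clear. For the second, the current position is neither a point nor a start symbol of an earlier trail. It has not occurred before on the current trail either, since then the trail would already have landed on an earlier one.

\paragraph{One collision.} For $a\in[s]$, $b\in[N]$, $i\in[r]$ and $j\in[t]$, let $\mathcal E=\mathcal E(a,b,i,j,v,\alpha)$ be the following event. Step $i$ is the first step of $W_b$ to land in $U_a$; step $j$ is the first step of $U_a$ to land at that point; and these two steps start from the portal $v$ and the anchor $\alpha$, respectively.

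Expose $U_a$ and then $W_b$. By (F1) and (F2), on $\mathcal E$ both steps are fresh. So their spare tickets have these origins and a common endpoint. This has probability
\[
w=\sum_y\frac{Q(v,y)}{2m}\cdot\frac{Q(z_\alpha,y)}{2|A|}=\frac{Q^2(v,z_\alpha)}{4m|A|}.
\]
Conversely, condition on the values of two such spare tickets. By~\eqref{eq:ticket}, with probability at least $1-\binom{2t}{2}\frac4n\ge1-8\gamma$ there is no other coincidence among the endpoints of the spare tickets of $U_a$ and $W_b$. Then $\mathcal E$ holds. Thus
\begin{equation}\label{eq:single}
(1-8\gamma)w\le\Pr[\mathcal E]\le w,\qquad\text{and}\qquad Nsrt\cdot w=\mu(v,\alpha)
\end{equation}
by~\eqref{eq:params}. Every $b$ counted by $X_{v,\alpha}$ satisfies one of the events $\mathcal E$. This proves (\textbf 1).

\paragraph{Interference.} Fix $a,b,v$ and let $Y=U_a\cup W_b$, so that $|Y|\le2t$. Let $Z$ be the total number of
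\begin{enumerate}[label=(\roman*),nosep]
\item indices $a'\ne a$ such that $U_{a'}$ meets $\overline W_b$;
\item indices $b'\ne b$ such that the first step of $W_{b'}$ into $Y$ lands in $W_b$;
\item indices $b'\ne b$ such that the first step of $W_{b'}$ into $Y$ starts from the portal $v$;
\item pairs $a'\ne a$, $b'\ne b$ such that the first step of $W_{b'}$ into $Y\cup U_{a'}$ starts from the portal $v$ and lands outside $Y$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:Z}
\text{at most $Z$ indices $b'\ne b$ are counted by $X_v$.}
\end{equation}
Take such a $b'$. By~\eqref{eq:one}, $W_{b'}$ meets exactly one stored trail $U_{a'}$, where $a'=a$ is possible. Let $y$ be the first point of $W_{b'}$ in $Y\cup U_{a'}$. If $y\in W_b$, then $b'$ is counted in (ii). Otherwise $y$ lies on a stored trail, which must be $U_{a'}$. It is then the first point of $W_{b'}$ on $U_{a'}$, so the step into it starts from $v$. If $y\in Y$, then $b'$ is counted in (iii). If $y\notin Y$, then $a'\ne a$ and the pair is counted in (iv). This proves~\eqref{eq:Z}.

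Now condition on $U_a$ and $W_b$, with their tickets; these determine $\mathcal E$. We bound the expectation of each part of $Z$, using (F2), \eqref{eq:params} and~\eqref{eq:ticket}.

For (i), expose $\overline W_b$ and then $U_{a'}$. One of the $t$ spare tickets of $U_{a'}$ must end in $U_a\cup\overline W_b$, a set of size at most $3t$. The contribution is at most $s\cdot t\cdot3t\cdot4/n=12\gamma$.

For (ii), one of the $r$ spare tickets of $W_{b'}$ must end in $W_b$. The contribution is at most $Nr^2\cdot4/n=4\gamma$.

For (iii), a spare ticket starts from $v$ and ends in $Y$ with probability $Q(v,Y)/(2m)\le t\kappa/(mn)$. The contribution is at most $Nrt\kappa/(mn)=\gamma\kappa/S\le\gamma$.

For (iv), expose $U_{a'}$ and then $W_{b'}$. By (F1), every point of $U_{a'}\setminus Y$ is the endpoint of a spare ticket of $U_{a'}$. Hence
\[
\E\,Q(v,U_{a'}\setminus Y)\le t\sum_y\frac4nQ(v,y)=\frac{4t}n .
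\]
The contribution is at most $Ns\cdot r\cdot\frac1{2m}\cdot\frac{4t}n=2\gamma^2$.

Adding the four bounds gives
\begin{equation}\label{eq:EZ}
\E[\one_{\mathcal E}Z]\le19\gamma w .
\end{equation}

\paragraph{Proving (2).} Suppose that $\mathcal E$ holds and $Z=0$. The last point of $U_a$ lies on $\overline W_b$, and by (i) no other stored trail meets $\overline W_b$. So $\collide(b)=(v,\alpha)$, and $X_v=1$ by~\eqref{eq:Z}. These events are disjoint for different $(a,b,i,j)$: the index $b$ is the only one counted by $X_v$, and $\collide(b)$ computes $a,i,j$. By~\eqref{eq:single} and~\eqref{eq:EZ},
\[
\Pr[X_v=X_{v,\alpha}=1]\ge\sum_{a,b,i,j}\bigl(\Pr[\mathcal E]-\E[\one_{\mathcal E}Z]\bigr)\ge(1-27\gamma)\mu(v,\alpha).
\]

\paragraph{Proving (3).} By~\eqref{eq:Z} we have $X_v^2\le\sum_{a,b,i,j,\alpha}\one_{\mathcal E}(1+Z)$. So $\E X_v^2\le(1+19\gamma)\sum_\alpha\mu(v,\alpha)$. Since $(P,A)$ is well-spread,
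\[
\sum_\alpha\mu(v,\alpha)=\frac{\gamma^2n}4\sum_yQ(v,y)\cdot\frac1{|A|}\sum_\alpha Q(z_\alpha,y)\le\gamma^2 .\qedhere
\]
\end{proof}

\subsection{Inverting the sampler}\label{sec:invert}

We need the tradeoff of Hellman and of Fiat and Naor~\cite{Hel80,FN99} for a function that is undefined on most of its domain. We include a proof of the form that we use.

\begin{lemma}\label{lem:invert}
Let $f:[N]\to P\cup\{\bot\}$, where $|P|=m\le n$ and $N\le mK$. Let $B\ge1$ satisfy $m\ge100BK^2$. There is a random data structure of size $\Ot(B^2(m/K+K^3))$ that, given $v\in P$, returns a preimage of $v$ or $\bot$. It is built with $\Ot(B^2mK)$ operations and evaluations of $f$, and queried with $\Ot(B^2K^3)$. If
\begin{equation}\label{eq:fibers}
\sum_{v\in P}|f^{-1}(v)|^2\le Bm,
\end{equation}
then any fixed $v$ with exactly one preimage is inverted with probability at least $1-n^{-20}$.
\end{lemma}

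\begin{proof}
Add $m$ dummy arguments and map them injectively to $m$ new values. Let $\mathcal D$ be the set of arguments not mapped to $\bot$. It has at least $m$ elements, out of at most $2mK$. In this proof a ticket is a list of $O(K\log n)$ uniform arguments. It \emph{selects} the first one that lies in $\mathcal D$, or a fixed dummy if there is none. Its endpoint is the value of $f$ at the selected argument. Up to an error $n^{-c}$, for a constant $c$ of our choice, the selected argument is uniform in $\mathcal D$.

A \emph{table} has its own hash function from values and start symbols to tickets, taken from Lemma~\ref{lem:hash} with $R=3K$. It stores the last points of $s'=\lfloor m/(100BK^2)\rfloor\ge1$ trails of length $K$. To invert $v$, follow the trail from $v$ for $K$ steps. If exactly one stored trail has its last point among $v$ and these $K$ points, recompute that trail. If one of its tickets has endpoint $v$, return the argument that it selects.

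Assume~\eqref{eq:fibers}, and let $v$ have one preimage. Then $|\mathcal D|\le2Bm$. Two independent tickets have equal endpoints with probability at most $\rho=2B/m$. A ticket has endpoint $v$ with probability $1/|\mathcal D|\le\rho$.

For $a\in[s']$ and $j\in[K]$, consider the following event. The first $j$ points of trail $a$ are distinct, the $j$-th is $v$, and no other stored trail meets the extension of trail $a$ to length $2K$. On this event the table inverts $v$. The events are disjoint for different $(a,j)$.

To estimate their probability, expose the extension of trail $a$ with spare tickets, as in Lemma~\ref{lem:collide}. Condition on its $j$-th spare ticket having endpoint $v$. The first $j$ spare tickets have distinct endpoints except with probability $K^2\rho$. By (F2), another stored trail can meet the extension only if one of its $K$ spare tickets shares an endpoint with one of the $2K$ spare tickets of trail $a$. This has probability at most $2K^2\rho$. Each of these estimates uses at most $3K$ hash evaluations. So the event has probability at least
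\[
\frac{1-K^2\rho-2s'K^2\rho}{|\mathcal D|}-n^{-20}\ge\frac1{2|\mathcal D|}.
\]
Summing over $(a,j)$, one table succeeds with probability at least $s'K/(2|\mathcal D|)\ge1/(800B^2K)$.

Use $O(B^2K\log n)$ independent tables. A step of a trail costs $\Ot(K)$ evaluations. So each table takes $\Ot(s'+K^2)$ space, $\Ot(s'K^2)$ work to build and $\Ot(K^2)$ work to query. These bounds do not depend on~\eqref{eq:fibers}.
\end{proof}

We apply the lemma with $B=\gamma^{-2}$, where $f(b)$ is the portal returned by $\collide(b)$, or $\bot$. The hypotheses hold because $N=\gamma mK$, $m/K^2=S/K\ge n^{1/4}$ and $B\le n^{1/10}$. An evaluation of $f$ costs $\Oh(K^4)$. Hence the inversion structure has size $\Oh(S)$, is built in time $\Oh(SK^6)=\Oh(n^{3/4}S^{1/4})$, and is queried in time $\Oh(K^7)$.

\subsection{Proof of Theorem~\ref{thm:steer}}\label{sec:steer}

A \emph{trial} consists of $P$, $A$, $h$, the table of stored trails, the inversion structure, and $q$ tapes for $Q$-steps. These tapes are the values at $1,\dots,q$ of a function from Lemma~\ref{lem:hash} with $R=2$. They are therefore pairwise independent up to a negligible error, and take space $\Oh(1)$.

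\begin{algorithm}[H]
\caption{$\textsc{Trial}(x)$}
\begin{algorithmic}[1]
\State Take one $Q$-step from $x$ with each of the $q$ tapes.
\State Select the first endpoint $v$ that is a portal. If there is none, \Return $\bot$.
\State Use Lemma~\ref{lem:invert} to find $b$ with $f(b)=v$. If this fails, \Return $\bot$.
\State Compute $(v,\alpha)=\collide(b)$ and \Return $z_\alpha$.
\end{algorithmic}
\end{algorithm}

A trial has size $\Oh(S)$, is built in time $\Oh(n^{3/4}S^{1/4})$, and runs in time $\Oh(K^7)=\Oh((n/S)^{7/8})$. When it succeeds it has found three steps $x\to v\to y\leftarrow z_\alpha$.

\begin{lemma}\label{lem:trial}
Fix $x$. Let $\sigma(z)$ be the probability, over all the randomness of a trial, that it returns $z$. Put $p_0=q\gamma^2/(4K^7)\ge\gamma^3/4$. Then
\[
\sum_{z\in V}\bigl|\sigma(z)-p_0Q^3(x,z)\bigr|=O(\gamma p_0).
\]
\end{lemma}

\begin{proof}
We omit additive errors from hashing and from Lemmas~\ref{lem:spread}, \ref{lem:collide} and~\ref{lem:invert}. They total at most $n^{-10}$, while $\gamma p_0\ge n^{-1/5}/4$. Define
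\[
\nu(z)=\sum_{v\in P}\ \sum_{\alpha:\,z_\alpha=z}qQ(x,v)\mu(v,\alpha)
=\frac{q\gamma^2n}{4|A|}\cdot|\{\alpha:z_\alpha=z\}|\cdot\sum_{v\in P}Q(x,v)Q^2(v,z).
\]
Each vertex is a portal with probability $K^{-7}$, and $A$ is independent of $P$. Therefore
\begin{equation}\label{eq:nu}
\E_{P,A}\,\nu(z)=p_0Q^3(x,z).
\end{equation}
We always have $\sum_z\nu(z)\le n^2$. So pairs that are not well-spread contribute negligibly to~\eqref{eq:nu}, and also to $\sigma$.

Fix a well-spread pair. By symmetry of $Q$ we have $Q(x,P)\le4K^{-7}$, and so $(q-1)Q(x,P)\le4\gamma$. By pairwise independence, a given portal $v$ is selected with probability between $(1-4\gamma)qQ(x,v)$ and $qQ(x,v)$. The selection is independent of $h$ and of the inversion structure.

To return $z$, the trial must select some $v$ with $X_{v,\alpha}\ge1$ and $z_\alpha=z$. By Lemma~\ref{lem:collide}(\textbf 1) this has probability at most $\nu(z)$.

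In the other direction, by Lemma~\ref{lem:collide}(\textbf 2) the trial selects a portal $v$ with $X_v=1$ with probability at least $(1-31\gamma)\sum_z\nu(z)$. By Lemma~\ref{lem:collide}(\textbf 3) and Markov's inequality, condition~\eqref{eq:fibers} fails with probability at most $2\gamma^2/B=2\gamma^4$. When it holds and $X_v=1$, Lemma~\ref{lem:invert} finds the preimage and the trial succeeds.

Averaging over $(P,A)$ and using~\eqref{eq:nu}, we obtain
\[
\sigma(z)\le p_0Q^3(x,z)\quad\text{for all }z,\qquad\sum_z\sigma(z)\ge(1-31\gamma)p_0-2\gamma^4\ge(1-39\gamma)p_0 .
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steer}]
Build $O(\gamma^{-3}\log(1/\gamma))$ independent trials, and let $\steer(x)$ return the output of the first one that succeeds. By Lemma~\ref{lem:trial}, all of them fail with probability at most $\gamma$. Conditioned on success, the output has distribution $\sigma/\sum_z\sigma(z)$, which is within $O(\gamma)$ of $Q^3(x,\cdot)$. The trials have $\Oh(\kappa)$ anchors in total.
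\end{proof}

Without preprocessing, short paths in expanders can be found in time $\Ot(\sqrt n)$; see~\cite{AGJL23}. Storing walks from a root to $S$ vertices gives time $\Ot(n/S)$. Theorem~\ref{thm:steer} improves on both when $S$ is polynomially larger than $n^{3/7}$ and polynomially smaller than $n$.

\begin{cor}\label{cor:paths}
Let $G$ be a regular graph of conductance $\Omega(1)$ and let $n^{1/3}\le S\le n$. There is a data structure of size $\Ot(S)$ that reports a path of length $O(\log n)$ between any two vertices in time $\Ot((n/S)^{7/8})$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:flat} with $k=\kappa=1$, some $Q=M^{O(\log n)}$ has entries $O(1/n)$. Take $O(\log n)$ copies of the structure of Theorem~\ref{thm:steer} with $\gamma=1/2$. With high probability, every vertex is connected to an anchor by some copy. For each of the $\Ot(1)$ anchors, store a shortest path to a fixed root. It has length $O(\log n)$.
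\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:wrap}

Take $t_0$ from Lemma~\ref{lem:flat} and put $Q=M^{t_0}$. Take $\Delta$, $D$ and $p$ from Lemma~\ref{lem:poly}, and put $\gamma=9^{-D}/16$. Since $\Delta\ge1/(8\epsilon)$, we have
\[
D=O\bigl((\epsilon/\varphi^2)\ln(n/\kappa)+\ln(\varphi^2/\epsilon)\bigr),\qquad
1/\gamma\le(n/\kappa)^{O(\epsilon/\varphi^2)}(\varphi^2/\epsilon)^{O(1)}.
\]
Also $3t_0\le\Delta D=O^*(1)$.

\paragraph{Preprocessing.} For each $j\in\{D,\dots,2D\}$, build $J=O(\gamma^{-2}\log(nD))$ independent copies of the structure of Theorem~\ref{thm:steer}. Lemma~\ref{lem:flat} allows this after multiplying $\kappa$ and $S$ by $\beta+1$ and capping them at $n$. With each copy store an independent tape for a lazy walk of length $\Delta j-3t_0$, and the label $\ell(z)$ of each of its anchors $z$.

\paragraph{Query.} Given $x$, each copy runs its stored walk from $x$ and calls \steer{} on the endpoint. Let $Y_j(i)$ be the fraction of the copies for $j$ that return an anchor with label $i$. The \emph{score} of label $i$ is $\sum_jc_jY_j(i)$. Return the first label with score above $1/2$, or an arbitrary fixed label if there is none. Labels that no copy returned have score $0$ and need not be examined.

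All the stated bounds on time, space and evaluations of $\ell$ follow from Theorem~\ref{thm:steer}, once the constant $C$ in $\Lambda$ is large enough.

\paragraph{Accuracy of the scores.} Number the clusters so that $\ell$ is wrong on $\eta n$ vertices. Let $\Phi$ and $\widehat\Phi$ be the $n\times k$ indicator matrices of the true clustering and of $\ell$. For fixed $x$ and $j$, the outputs of the $J$ copies are independent, and each is within total variation distance $\gamma$ of $M^{\Delta j}(x,\cdot)$. By Hoeffding's inequality and a union bound, with probability at least $1-1/n$,
\[
\bigl|Y_j(i)-(M^{\Delta j}\widehat\Phi)(x,i)\bigr|\le2\gamma\qquad\text{for all }x,i,j.
\]
Then every score is within $2\gamma\cdot9^D=1/8$ of the corresponding entry of $p(M)\widehat\Phi$.

\paragraph{Misclassification rate.} By Lemmas~\ref{lem:gap} and~\ref{lem:poly}, every eigenvalue $\theta$ of $M$ satisfies
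\[
(1-p(\theta))^2\le\frac{\epsilon}{\varphi^2}+\frac{4(1-\theta)}{\varphi^2}.
\]
Each cluster has $\one_{C_i}^\top(I-M)\one_{C_i}=|E(C_i,V\setminus C_i)|/(2d)\le\epsilon|C_i|/2$. Summing over the clusters gives $\|p(M)\Phi-\Phi\|_F^2\le3\epsilon n/\varphi^2$. Moreover, $p(M)$ has operator norm at most $1$, and $\|\widehat\Phi-\Phi\|_F^2=2\eta n$. Hence
\[
\|p(M)\widehat\Phi-\Phi\|_F^2\le(4\eta+6\epsilon/\varphi^2)n .
\]
So all but $16(4\eta+6\epsilon/\varphi^2)n$ rows of $p(M)\widehat\Phi-\Phi$ have every entry at most $1/4$ in absolute value. For the corresponding vertices the correct label scores at least $5/8$, and every other label at most $3/8$. They are classified correctly. \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:flat}, \ref{lem:poly} and~\ref{lem:hash}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $\pi$ be a probability distribution on $V$. Drop the edges between clusters, add loops to restore the degree $d$, and apply Cheeger's inequality in each cluster. Since $|C_i|\ge n/(\beta k)$, this gives
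\[
\pi^\top\mathcal L\pi\ge\frac{\varphi^2}2\Bigl(\|\pi\|_2^2-\sum_i\frac{\pi(C_i)^2}{|C_i|}\Bigr)\ge\frac{\varphi^2}2\Bigl(\|\pi\|_2^2-\frac{\beta k}n\Bigr).
\]
As $0\preceq M\preceq I$, we have $\|M\pi\|_2^2\le\pi^\top M\pi=\|\pi\|_2^2-\frac12\pi^\top\mathcal L\pi$. Therefore
\[
\|M\pi\|_2^2-\frac{\beta k}n\le\Bigl(1-\frac{\varphi^2}4\Bigr)\Bigl(\|\pi\|_2^2-\frac{\beta k}n\Bigr).
\]
After $t_0/2$ iterations, $\|M^{t_0/2}\one_x\|_2^2\le\beta k/n+\kappa/n$ for every $x$. Apply the Cauchy--Schwarz inequality to $M^{t_0}(x,y)=\langle M^{t_0/2}\one_x,M^{t_0/2}\one_y\rangle$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let
\[
p(x)=\sum_{j=D}^{2D}\binom{2D}{j}x^{\Delta j}(1-x^\Delta)^{2D-j}.
\]
For $x\in[0,1]$ this is the probability that a binomial variable with parameters $2D$ and $x^\Delta$ is at least $D$. Only the monomials $x^{\Delta j}$ with $D\le j\le2D$ occur. The absolute values of their coefficients sum to at most $\sum_j\binom{2D}j2^{2D-j}\le9^D$. If $x\ge1-\epsilon$, then $x^\Delta\ge3/4$, and Hoeffding's inequality gives $1-p(x)\le e^{-D/4}\le(\epsilon/\varphi^2)^{1/2}$.
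\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
We may assume that $R$ is a power of two. Let $\mathbb F$ be a binary field of sufficiently large polynomial size, and identify the inputs with elements of $\mathbb F$. Let $u=O(\log n)$ be large enough. Send the inputs to $R$ buckets by a $u$-wise independent function. For each bucket and each of the $\lambda$ positions, store an independent random polynomial of degree less than $u$ over $\mathbb F$. To evaluate the function, evaluate the $\lambda$ polynomials of the input's bucket.

For any fixed set of at most $R$ inputs, some bucket receives $u$ or more of them with probability at most $R\binom RuR^{-u}\le R/u!\le n^{-c}/2$. Otherwise their values are independent and uniform. Now fix a deterministic adaptive procedure. Each possible transcript specifies a fixed set of at most $R$ inputs and their values. Its probability is therefore at least $1-n^{-c}/2$ times its probability under a uniformly random function. So the two distributions of transcripts are within distance $n^{-c}/2$.

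Finally, read field elements as integers and reduce them modulo the prescribed ranges. This adds at most $R\lambda n^{O(1)}/|\mathbb F|\le n^{-c}/2$ to the distance.
\end{proof}

\section{Lower bounds}\label{app:lower}

The following theorem adapts the generic-group bound for discrete logarithms with preprocessing~\cite{CK18}. The proof uses the standard reduction from advice to many independent instances; see~\cite{CGLQ20}. The hard graphs have no edges between clusters, so the bounds hold for every $\epsilon$.

\begin{thm}\label{thm:lower}
There are constants $d$ and $\varphi>0$, and infinitely many $n_0$, such that the following holds for all $k\ge2$ and $n=kn_0$. Consider an oracle for $d$-regular $(k,\varphi,0)$-clusterable graphs on $n$ vertices. Suppose that it makes at most $T\ge1$ probes per query, and has misclassification rate at most $1/10$ with probability at least $2/3$.
\begin{enumerate}[label=(\textbf{\arabic*}),nosep]
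\item If its data structure has $S$ bits, then $(S+k\log k)\,T^2=\Omega(n)$.
\item If its preprocessing makes at most $\Pi$ probes, then $(\Pi+Tk\log k)\,T=\Omega(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a Cayley expander of constant degree on a group $H$ of order $n_0$~\cite{LPS88}, with neighbors given by right multiplication by the generators in a fixed order. Let $G$ consist of $k$ disjoint copies. Call the elements of $[k]\times H$ \emph{positions}, and match them to the \emph{names} $[n]$ by a uniformly random bijection. By averaging we may fix the random bits of the oracle.

\paragraph{One query.} Condition on $w$ name--position pairs. We claim that an algorithm which knows these pairs, receives a uniform name $x$ and makes $T$ probes finds the copy containing $x$ with probability at most
\begin{equation}\label{eq:onequery}
1/k+O\bigl(T(w+T)/n\bigr).
\end{equation}
Consider an idealized experiment in which the names seen so far are divided into pieces. The $w$ given names form one piece. A name that is presented without having been seen, including $x$, starts a new piece at an independent uniform position. A probe from a piece computes the target position. If the same piece has a name there, the probe returns it. Otherwise it returns a uniform unused name, which joins that piece.

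This experiment can be coupled with the real one until two names in different pieces receive the same position. Its transcript is independent of the starting positions of the new pieces. At most $2T+1$ new names appear. Given the transcript, two names in different pieces coincide in position with probability $1/n$. So the coupling fails with probability at most $(2T+1)(w+2T+1)/n$. Finally, unless $x$ is one of the given names, which has probability $w/n$, its copy is uniform given the transcript. This proves~\eqref{eq:onequery}.

\paragraph{Proving (1).} Fix a string of $S$ bits and a permutation of the labels. Using them, answer $L$ independent uniform queries in turn. After each query, reveal the positions of all names seen. Given the history, the bijection is uniform subject to at most $L(2T+1)$ pairs. By~\eqref{eq:onequery}, if $LT^2\le cn$ for a small constant $c$, all $L$ answers are correct with probability at most $0.6^L$.

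On the other hand, with probability at least $\frac23\cdot0.9^L$ the true data structure and its best permutation answer all $L$ queries correctly. A union bound gives $\frac23\cdot0.9^L\le2^Sk!\cdot0.6^L$. This is false for $L=\lceil2(S+k\log_2k)\rceil+2$. Hence $LT^2>cn$.

\paragraph{Proving (2).} First run the preprocessing and reveal the positions of the at most $2\Pi$ names that it sees. This determines the data structure. Repeat the argument with $w\le2\Pi+L(2T+1)$, taking the union bound only over the $k!$ permutations. With $L=\lceil2k\log_2k\rceil+2$ it gives $(\Pi+LT)T=\Omega(n)$.
\end{proof}

\end{document}
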